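\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\LL}{Lanczos-Lovelock}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\LL\ models of gravity from coarse graining:\\ uniqueness at arbitrary derivative order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\LL\ models are usually singled out by postulating that the field equations are of second order in the metric. We show that this postulate follows from a condition which does not mention the order: when ripples of vanishing amplitude and bounded curvature are averaged out, a limit of solutions should be a solution. In any dimension $D\geq3$, a symmetric divergence-free tensor depending smoothly on any finite number of derivatives of the metric has this property if and only if it is a combination of \LL\ tensors and, for $D=3,7,11,\ldots$, the Cotton tensors of gravitational Chern-Simons terms. We assume neither a Lagrangian, nor polynomial dependence, nor parity invariance. For parity even theories in $D\geq4$, it is enough to impose the condition on the null projection of the field equations, which is the part supplied by horizon thermodynamics.
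\end{abstract}

\tableofcontents

\section{Introduction}

General covariance and conservation of energy-momentum leave infinitely many choices for the gravitational field equations $E_{ab}=\frac12T_{ab}$. Lovelock \cite{lovelock} showed that only a finite dimensional family survives if $E_{ab}$ is (i) symmetric, (ii) of at most second order in the metric and (iii) divergence-free. These are the \LL\ models, whose structure and thermodynamics were reviewed by Padmanabhan and Kothawala \cite{review}.

Conditions (i) and (iii) are inherited from $T_{ab}$. Condition (ii) is an extra postulate, and one would like to know how far it can be relaxed. Navarro and Navarro \cite{navarro} recently proved that, in the parity even case, allowing third derivatives gives nothing new. On oriented manifolds further third order tensors appear, one of them already in $D=4$ \cite{navarro,third}. Murcia \cite{murcia} classified the larger family of Lagrangian theories in which only the trace of $E_{ab}$ is of second order. A bound on the order cannot be pushed beyond three, since every Lagrangian $L(g_{ab},R_{abcd})$ gives equations of order at most four. At still higher order, conserved tensors need not even come from an action \cite{nonvar}.

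The purpose of this paper is to obtain uniqueness \textit{with no bound on the order}. The replacement for (ii) is suggested by the emergent paradigm \cite{review}, in which the metric is a coarse grained variable. Let the metric carry ripples whose amplitude and wavelength tend to zero while their curvature stays bounded. If the rippled metrics solve the field equations, and their sources have a limit, we ask that the averaged metric solve the same equations with the averaged source. We shall prove that this forces the \LL\ form, apart from Chern-Simons terms.

Backreaction of short waves has a long history in Einstein's theory \cite{backreaction}, where it needs unbounded curvature, and it has been computed in particular modified theories \cite{saito}. Distributional curvature and junction conditions raise related questions \cite{distributional}. The closest mathematical work is the weak continuity of Jacobians \cite{reshetnyak} and its converse, the characterization of weakly continuous functions as null Lagrangians by Ball, Currie and Olver \cite{bco}. We borrow from that subject the idea of testing an expression on rapid oscillations. In \cite{bco} all the derivatives entering the expression are controlled by the convergence. Here only two are controlled, and the dependence on the higher ones is arbitrary.

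We work in $D\geq3$ dimensions with any fixed signature. Latin indices $a,b,\ldots$ are spacetime indices, while $i,j$ are labels. We write $X\cdot Y\equiv X_{ab}Y^{ab}$, denote the pairing of a covector and a vector by $k(v)$, and omit the coordinate measure $d^Dx$ from integrals.

Section \ref{sec:results} states the results and proves their easy direction. Section \ref{sec:details} proves uniqueness, with one algebraic step deferred to Appendix \ref{app}. Section \ref{sec:emergent} treats the null projected equations and horizon entropy.

\section{\LL\ models: Behaviour under coarse graining}\label{sec:results}

\subsection{Field equations of arbitrary order}

We call $E^{ab}$ a \textit{conserved tensor} if it is symmetric, satisfies $\nabla_aE^{ab}=0$ for every metric, and is given in all positively oriented coordinate systems by one function
\begin{equation}
E^{ab}=E^{ab}(g,\partial g,\ldots,\partial^Ng),\qquad N<\infty .
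\end{equation}
This function is assumed smooth for all values of its arguments, with $g$ of the chosen signature. We call $E^{ab}$ \textit{parity even} if the same function applies in coordinates of either orientation. The quantities to be averaged are the densities
\begin{equation}
\cE^{ab}\equiv\sqrt{|g|}\,E^{ab},\qquad \mathcal T^{ab}\equiv\sqrt{|g|}\,T^{ab}.
\end{equation}

Let $g_\nu$ and $g$ be smooth metrics on a coordinate ball. We write $g_\nu\rightsquigarrow g$ if, on each compact set, $g_\nu\to g$ uniformly and $\partial^2g_\nu$ is bounded independently of $\nu$. By interpolation, $\partial g_\nu\to\partial g$ uniformly as well. The curvature is bounded but need not converge pointwise. Our postulate is the following.

\begin{quote}
(C) \ \textit{If $g_\nu\rightsquigarrow g$, if $\cE(g_\nu)=\frac12\mathcal T_\nu$, and if $\mathcal T_\nu\to\mathcal T$ as distributions, then $\cE(g)=\frac12\mathcal T$.}
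\end{quote}

Nothing is demanded of sequences whose sources fail to converge. The condition makes sense with $\cE$ replaced by any smooth, possibly multicomponent, function $F(g,\ldots,\partial^Ng)$.

Two families of conserved tensors will occur. The first consists of the \LL\ tensors, normalized as in \cite{review}:
\begin{equation}
E^{a}_{b(m)}=-\frac{1}{32\pi}\frac1{2^m}\,
\delta^{a\,a_1b_1\ldots a_mb_m}_{b\,c_1d_1\ldots c_md_m}
R^{c_1d_1}_{a_1b_1}\cdots R^{c_md_m}_{a_mb_m},\qquad 0\leq2m<D .
\label{lovelock}
\end{equation}
The second exists for $D=2n-1$. Let $I$ be a symmetric $n$-linear form on antisymmetric matrices, invariant under the orthogonal group, and let $\Omega_{ab}$ be the curvature two-form. The variation of the Chern-Simons action of $I$ defines the generalized Cotton tensor \cite{cs}:
\begin{equation}
\int\sqrt{|g|}\,C_I^{ab}\,\delta g_{ab}=n\int I(\delta\Gamma,\Omega,\ldots,\Omega),
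\qquad \delta\Gamma_{ab}\equiv\nabla_{[b}\delta g_{a]c}\,dx^c .
\label{cotton}
\end{equation}
It is conserved and parity odd. Since $I(\Omega,\ldots,\Omega)$ is a polynomial in the traces of even powers of $\Omega$, a nonzero $I$ needs even $n$. We put $C_I=0$ unless $D=3,7,11,\ldots$.

\subsection{Summary of the results}

\begin{theorem}\label{th:main}
For a conserved tensor of any finite order in $D\geq3$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cE$ satisfies {\rm(C)};
\item[(b)] $\cE(g_\nu)\to\cE(g)$ as distributions whenever $g_\nu\rightsquigarrow g$;
\item[(c)] for some constants $c_m$ and some $I$,
\begin{equation}
E^{ab}=\sum_{0\leq2m<D}c_mE^{ab}_{(m)}+C_I^{ab}.
\label{answer}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:null}
Let $E^{ab}$ be a parity even conserved tensor of any finite order in $D\geq4$. The trace-free part of $\cE^{ab}$ satisfies {\rm(C)} if and only if $E^{ab}$ is a combination of \LL\ tensors.
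\end{theorem}

We note three points about Theorem \ref{th:main}.
\begin{enumerate}
\item In $D=4$ it selects Einstein's equations with a cosmological constant, even if parity violation is allowed. In $D=3$ it selects topologically massive gravity \cite{djt} with a cosmological constant. In every $D$, the parity even solutions are exactly the \LL\ models.
\item Conservation is needed. The Ricci density satisfies (b), by the argument of the next subsection.
\item One cannot restrict (C) to sequences whose second derivatives converge uniformly. For any smooth $L(g_{ab},R_{abcd})$, higher derivatives enter $E^{ab}$ only through $\nabla_c\nabla_d(\partial L/\partial R_{acdb})$ \cite{review}. After two integrations by parts against a test field only second derivatives remain, so all these theories would pass the restricted test.
\end{enumerate}

\subsection{Averaging the \LL\ and Cotton tensors}\label{sec:easy}

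It is clear that (b) implies (a). That (c) implies (b) is the standard argument for Jacobians \cite{reshetnyak}. It rests on one elementary fact: if $f_\nu\to f$ uniformly, and $u_\nu$ is bounded and tends to $u$ as a distribution, then $f_\nu u_\nu\to fu$ as distributions.

Let $g_\nu\rightsquigarrow g$. The connection one-forms $\Gamma^a{}_b=\Gamma^a_{bc}dx^c$ converge uniformly and the $d\Gamma^a{}_b$ are bounded. For any $j$ of these one-forms,
\begin{equation}
d\Gamma_1\wedge\cdots\wedge d\Gamma_j=d(\Gamma_1\wedge d\Gamma_2\wedge\cdots\wedge d\Gamma_j).
\end{equation}
By induction on $j$, all such products converge to their values for $g$. The same then holds for wedge products of $\Omega=d\Gamma+\Gamma\wedge\Gamma$.

By \eq{lovelock}, $\cE_{(m)}$ is linear in the components of such products, with coefficients depending on $g$ alone, so it converges. By \eq{cotton}, $\sqrt{|g|}\,C_I$ has the form $\partial X+\Gamma X$, where $X$ is of the same type. It therefore converges too.

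\section{Uniqueness: details of the analysis}\label{sec:details}

We now prove that (a) implies (c). We first use (C) alone to show that $\cE$ is a polynomial in second and higher derivatives. We then use conservation to bound the order.

For a function $F(g,\ldots,\partial^Ng)$, let $\delta^nF[h_1,\ldots,h_n]$ be the derivative $\partial_{c_1}\cdots\partial_{c_n}F(g+\sum c_ih_i)$ at $c=0$. Its \textit{symbol} $A_n$ is defined, for constant symmetric $H_i$, by
\begin{equation}
\delta^nF\big[H_1e^{\kappa_1(x)},\ldots,H_ne^{\kappa_n(x)}\big]
=e^{\sum\kappa_i(x)}\,A_n(\kappa_1,H_1;\ldots;\kappa_n,H_n).
\end{equation}
This is a polynomial in the covectors $\kappa_i$ whose coefficients are the $n$th partial derivatives of $F$. A monomial of degree $j$ in $\kappa_i$ records a differentiation with respect to $\partial^jg$. The \textit{degree} of $A_n$ is its total degree in the $\kappa_i$. A part of $A_n$ is called nonzero if it is nonzero for some background.

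\subsection{Response to small ripples}

Suppose that $F$ is a polynomial in the derivatives of order greater than $l$, where $l\geq2$, with coefficients smooth in the remaining variables. Give $\partial^jg$ the weight $j-l$ for $j>l$. Let $w\geq0$ be the largest weight of a monomial of $F$.

\begin{lemma}\label{lem:ripple}
If such an $F$ satisfies {\rm(C)}, then for $n\geq1$ and $r\geq0$ the part of $A_n$ of degree $ln+r$ vanishes on $\sum\kappa_i=0$, together with its $\kappa$-derivatives of order up to $r$. In particular, for fixed $k_i$ and $p_i$ with $\sum k_i=0$,
\begin{equation}
A_n\big|_{\kappa_i=\lambda k_i+p_i}=O(\lambda^{ln-1})\qquad(\lambda\to\infty).
\label{growth}
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Fix a smooth background $g$ and a smooth profile $H_{ab}(y)$ with compact support in the open unit cube. Consider the single bump $h(x)=\rho^lH((x-x_0)/\rho)$. It tends to zero with $\rho$, and its second derivatives are bounded because $l\geq2$. For a test field $\psi$, the substitution $x=x_0+\rho y$ gives
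\begin{equation}
\Delta\equiv\int\psi\cdot[F(g+h)-F(g)]
=\rho^{D-w}\int\psi(x_0+\rho y)\cdot G(\rho,x_0,y)\,d^Dy,
\label{bump}
\end{equation}
where $G$ is smooth up to $\rho=0$. Taylor expansion in $\rho$ yields
\begin{equation}
\Delta=\rho^{D-w}\sum_{j=0}^{w}\rho^jM_j[\psi](x_0)+O(\rho^{D+1}),
\end{equation}
locally uniformly in $x_0$. The $M_j$ are linear differential operators with smooth coefficients.

\medskip\noindent\textit{Step 1: all the $M_j$ vanish.} Otherwise let $M_j$ be the first nonzero one, and put $\mu=D-w+j\leq D$.

Suppose $\mu>0$. Choose a cube $Q$ such that $\int_QM_j[\psi]\neq0$ for some $\psi$. Place a bump at each point of a cubic lattice in $Q$ with spacing $\rho^{\mu/D}$. The spacing is at least $\rho$, so the bumps are disjoint and their contributions add. Their total is a Riemann sum for $\int_QM_j[\psi]$, plus $O(\rho)$. The resulting metrics satisfy $g_\rho\rightsquigarrow g$, and $F(g_\rho)-F(g)$ converges to a nonzero distribution. This contradicts (C).

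Suppose $\mu\leq0$. Choose $x_0$ where $M_j\neq0$ and use one bump, with profile $cH$, $0\leq c\leq1$. Expanding only $\psi$ in \eq{bump} gives, uniformly in $c$,
\begin{equation}
\Delta=\sum_{|\alpha|\leq w}m_\alpha(\rho,c)\cdot\partial^\alpha\psi(x_0)+O(\rho^{D+1}).
\end{equation}
The finite dimensional vector $m=(m_\alpha)$ is continuous in $c$ and vanishes at $c=0$. Since $\mu\leq0$, we have $|m(\rho,1)|\geq m_*>0$ for all small $\rho$. Choose $c(\rho)$ such that $|m(\rho,c(\rho))|=m_*$. Along a subsequence $m$ converges, so $F(g+h)-F(g)$ converges to a nonzero distribution supported at $x_0$. This again contradicts (C).

\medskip\noindent\textit{Step 2: the moments vanish.} Apply Step 1 to $H=\sum c_iH_i(y)$ and differentiate in $c_1,\ldots,c_n$, which commutes with Taylor expansion in $\rho$. We get
\begin{equation}
\sum_r\rho^{D-r}\int\psi(x_0+\rho y)\cdot B_r(x_0+\rho y;y)\,d^Dy=O(\rho^{D+1}).
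\label{moments}
\end{equation}
Here $B_r(x;y)$ is the part of $A_n$ of degree $ln+r$, with coefficients evaluated at $x$, acting as a differential operator on $H_1(y),\ldots,H_n(y)$. We claim that
\begin{equation}
\int y^\alpha B_r(x;y)\,d^Dy=0\qquad\text{for all $x$ and }|\alpha|\leq r .
\label{zero}
\end{equation}
If not, take the largest $r$ for which this fails, say for $\alpha$ at $x_0$. Let $\psi=(x-x_0)^\alpha\psi_0$ near $x_0$, with $\psi_0$ constant. The terms of \eq{moments} with larger $r$ are $O(\rho^{D+1})$, by Taylor expansion of $B_r$ in its first argument. Those with smaller $r$ are $O(\rho^{D-r+|\alpha|+1})$. The remaining term is $\rho^{D-r+|\alpha|}$ times the contraction of $\psi_0$ with the nonzero moment, up to higher powers. As $D-r+|\alpha|\leq D$, this contradicts \eq{moments}.

\medskip\noindent\textit{Step 3: the symbol.} In \eq{zero}, integrate by parts to remove all derivatives from $H_n$. Since $H_n$ is arbitrary, we obtain a pointwise identity in $H_1,\ldots,H_{n-1}$, which may then be taken to be exponentials. Let $b$ be the part of $A_n$ of degree $ln+r$. Writing $y^\alpha=\partial_q^\alpha e^{q(y)}|_{q=0}$, the identity reads
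\begin{equation}
\partial_q^\alpha\,b\Big(\kappa_1,\ldots,\kappa_{n-1},-q-\sum_{i<n}\kappa_i\Big)\Big|_{q=0}=0,\qquad|\alpha|\leq r.
\end{equation}
This is the stated vanishing. By homogeneity, each power of $p$ in the Taylor expansion of $b(\lambda k+p)$ costs one power of $\lambda$. The expansion starts at order $r+1$, which proves \eq{growth}. \hfill$\square$

\subsection{Polynomial structure}

Lemma \ref{lem:ripple} presupposes polynomial dependence on the highest derivatives. This holds trivially for $l\geq N$, and we now show that it propagates downwards.

\begin{lemma}\label{lem:poly}
If $F$ satisfies {\rm(C)}, it is a polynomial in the derivatives of $g$ of order two and higher.
\end{lemma}

\noindent\textit{Proof.} Assume that $F$ is a polynomial in the derivatives of order greater than $l\geq2$, with weight $w$. It suffices to show that it is also a polynomial in $\partial^lg$.

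Call a pair $(n,r)$, with $n\geq1$ and $r\geq0$, \textit{occupied} if $A_n$ has a nonzero part of degree $ln+r$. By the definition of $w$, occupied pairs have $r\leq w$. We claim that none has
\begin{equation}
n+r\geq D+1+w .
\label{range}
\end{equation}
Otherwise choose such a pair with $r$ maximal, and let $b$ be the corresponding part of $A_n$. Note that $n\geq D+1$.

Every monomial of $b$ has degree at least $l$ in every $\kappa_i$. Indeed, suppose one has degree $j<l$ in $\kappa_i$. The associated $n$th partial derivative of $F$ is nonzero, and hence so is the $(n-1)$th partial derivative obtained by omitting the $i$th differentiation. Then $(n-1,r+l-j)$ is occupied and satisfies \eq{range}, contrary to the choice of $r$.

It follows that, for fixed $\kappa_i$ and $H_i$,
\begin{equation}
b(t_1\kappa_1,\ldots,t_n\kappa_n)=(t_1\cdots t_n)^l\,\beta(t_1,\ldots,t_n),
\end{equation}
where $\beta$ is a polynomial of degree at most $r$. Since $n>D$, generic $\kappa_i$ obey a relation $\sum t_i^0\kappa_i=0$ with all $t_i^0\neq0$. By Lemma \ref{lem:ripple}, $\beta$ and its derivatives of order up to $r$ vanish at $t^0$. Therefore $\beta=0$. Setting $t_i=1$ gives $b=0$ for generic $\kappa_i$, and so identically. This contradiction proves the claim.

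Thus $A_n$ has degree less than $ln$ when $n=D+1+w$. All the $n$th partial derivatives of $F$ with respect to $\partial^lg$ then vanish, as required. \hfill$\square$

\subsection{Conservation and the order of the field equations}

The identity $\nabla_aE^{ab}=0$ says that $\int\cE\cdot\Lie_\xi g=0$ for every $\xi$ of compact support. Varying $n$ times gives
\begin{equation}
\int\Big\{\delta^n\cE[h_1,\ldots,h_n]\cdot\Lie_\xi g
+\sum_{i=1}^n\delta^{n-1}\cE[h_j;\,j\neq i]\cdot\Lie_\xi h_i\Big\}=0 .
\label{ward}
\end{equation}
The case $n=1$ is the starting point of work on the inverse variational problem \cite{ap,navarro}. We use $n=2$ and $n=3$, for which (C) controls the first term.

\begin{lemma}\label{lem:order}
If a conserved tensor satisfies {\rm(C)}, the symbol $A_{n-1}$ of $\cE$ has degree at most $2n-1$ for $n=2,3$.
\end{lemma}

\noindent\textit{Proof.} Suppose the degree is $M\geq2n$, and let $b$ be the part of degree $M$. Take any $k_1,\ldots,k_n$ with $\sum k_i=0$ and any covector $u$ outside their span. Such $u$ are dense, because $n-1<D$. Choose a vector $v$ with $k_i(v)=0$ and $u(v)=1$. For a covector $q$ define
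\begin{equation}
(N_{q,v}H)_{ab}\equiv q_aH_{bc}v^c+q_bH_{ac}v^c .
\end{equation}
In \eq{ward} put $\xi=fv$ and $h_i=H_ie^{\kappa_i(x)}$, with $\kappa_i=\lambda k_i+p_i$. Then
\begin{equation}
\Lie_\xi h_i=e^{\kappa_i(x)}\big[f\,p_i(v)H_i+N_{df,v}H_i\big].
\end{equation}
By Lemma \ref{lem:poly} we may use \eq{growth} with $l=2$, so the first term of \eq{ward} is $O(\lambda^{2n-1})$. Write $P=\sum p_i$ and $b^{(i)}=b(k_j,H_j;\,j\neq i)$. The coefficient of $\lambda^M$ gives
\begin{equation}
\int e^{P(x)}\sum_i\big[f\,p_i(v)H_i+N_{df,v}H_i\big]\cdot b^{(i)}=0 .
\end{equation}
Integrate by parts and use the arbitrariness of $f$. The terms in which the derivative falls on $b^{(i)}$ do not depend on the $p_i$. The part linear in the $p_i$ must vanish separately:
\begin{equation}
\sum_ip_i(v)\,H_i\cdot b^{(i)}=\sum_i(N_{P,v}H_i)\cdot b^{(i)} .
\label{key}
\end{equation}

Set one $p_j$ equal to $u$ and the others to zero. The right hand side does not depend on $j$. Hence all the $H_j\cdot b^{(j)}$ equal one multilinear form $\beta(H_1,\ldots,H_n)$, and
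\begin{equation}
\beta(H_1,\ldots,H_n)=\sum_i\beta(H_1,\ldots,N_{u,v}H_i,\ldots,H_n).
\label{count}
\end{equation}
In a basis with $u=dx^1$ and $v=\partial_1$, the operator $N_{u,v}$ multiplies each component of $H$ by the number of its indices equal to $1$. On eigentensors, \eq{count} therefore says that $\beta=0$ unless the eigenvalues add up to one. But $H_n=u\otimes u$ already has eigenvalue two, and no eigenvalue is negative. Thus $u_au_b\,b^{(n)ab}=0$ for all $H_1,\ldots,H_{n-1}$. As the admissible $u$ are dense, $b=0$, a contradiction. \hfill$\square$

\subsection{Explicit form of the field equations}

Lemma \ref{lem:order} with $n=2$ shows that $E^{ab}$ is of at most third order. With $n=3$ it shows that $E^{ab}$ is affine in third derivatives, since a second derivative with respect to them would contribute to $A_2$ in degree six. At the origin of normal coordinates, $\partial^2g$ is linear in the curvature $R$ and $\partial^3g$ is linear in $\nabla R$. Together with Lemma \ref{lem:poly}, this gives a finite sum
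\begin{equation}
E=E'(R)+\sum_{n\geq2}Z_n,\qquad Z_n\sim R^{\,n-2}\,\nabla R ,
\label{split}
\end{equation}
where $E'$ is a polynomial and $Z_n$ has the indicated degrees in $R$ and $\nabla R$.

Terms with different numbers of derivatives scale differently under constant rescalings of $g$, so $E'$ and each $Z_n$ are separately conserved. By Lovelock's theorem, a conserved tensor of at most second order is a combination of the tensors in \eq{lovelock}. This holds with or without an orientation; see \cite{lovelock} and \cite[Proposition 2.3]{navarro}. It disposes of $E'$.

The inversion $x\to-x$ preserves the components of $g$, of $R$ and of any two-index tensor, and reverses those of $\nabla R$. Hence $Z_n=0$ if $E$ is parity even, or if $D$ is even so that the inversion preserves orientation. In the remaining case, $D$ is odd and $Z_n$ changes sign with the orientation. Appendix \ref{app} shows that then $Z_n=0$ unless $D=2n-1$, and that in this dimension $Z_n=C_I$ for some $I$. This proves \eq{answer} and completes the proof of Theorem \ref{th:main}.

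\section{\LL\ models and the emergent paradigm}\label{sec:emergent}

\subsection{Field equations projected on null vectors}

Derivations from the Clausius relation \cite{jacobson} or from an entropy functional \cite{paranjape,review} produce only the equations $(2E_{ab}-T_{ab})\ell^a\ell^b=0$ for null $\ell^a$. These are the trace-free part of the field equations. The trace is recovered from conservation, up to a cosmological constant. Theorem \ref{th:null} says that it is enough to demand good behaviour under coarse graining of this thermodynamic part. The ``if'' direction follows from Section \ref{sec:easy}, and we now prove the converse.

Write $\cE^{ab}=\cF^{ab}+\phi\sqrt{|g|}\,g^{ab}$ with $\cF$ trace-free. Lemmas \ref{lem:ripple} and \ref{lem:poly} apply to $\cF$. Suppose that $\cF$ has order $M\geq4$, and let $b(k,H)$ be the part of its symbol $A_1$ of degree $M$. This principal symbol transforms tensorially and has trace-free values. It also obeys
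\begin{equation}
b(k,\,k\otimes\zeta+\zeta\otimes k)=0,
\label{gauge}
\end{equation}
because $\delta\cF[\Lie_\zeta g]=\Lie_\zeta\cF$ contains only first derivatives of $\zeta$.

Choose coordinates in which $|\det g|=1$. For such metrics and $\partial_a\xi^a=0$, the tensor $\Lie_\xi g$ is trace-free, so $\int\cF\cdot\Lie_\xi g=0$. Apply this to the metrics $g\exp[g^{-1}(c_1h_1+c_2h_2)]$, with
\begin{equation}
h_1=H_1(x)e^{(-\lambda k+p_1)(x)},\qquad h_2=H_2(x)e^{(\lambda k+p_2)(x)},\qquad
\xi^a=(v^av'^b-v'^av^b)\partial_bf .
\end{equation}
Here the $H_i(x)$ are trace-free and $k(v)=k(v')=0$.

Differentiate in $c_1$ and $c_2$ at zero. The terms containing the second variation of the metric are independent of $\lambda$. The term containing $\delta^2\cF$ is $O(\lambda^3)$, by \eq{growth} and its $p$-derivatives. Take the coefficient of $\lambda^M$, integrate by parts to free $f$, and keep the terms of highest (second) degree in the $p_i$. The result is \eq{key} with $v$ replaced by $P(v')v-P(v)v'$, where now $b^{(1)}=b(k,H_2)$ and $b^{(2)}=b(-k,H_1)$.

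Work at a point where $k$ is not null, and call tensors orthogonal to $k$ transverse. Take $P=u$ transverse, with $u(v)=0$ and $u(v')=1$. Varying $p_1-p_2$ shows that
\begin{equation}
H_1\cdot b(k,H_2)=H_2\cdot b(-k,H_1)\equiv\beta(H_1,H_2)
\label{sym}
\end{equation}
for trace-free $H_i$. The matrices $u_av^b$ with $u(v)=0$ span all trace-free transverse matrices $S_a{}^b$. The rest of \eq{key} therefore becomes
\begin{equation}
\beta\big((S\circ H_1)^{\rm tf},H_2\big)+\beta\big(H_1,(S\circ H_2)^{\rm tf}\big)=0,
\qquad (S\circ H)_{ab}\equiv S_a{}^cH_{cb}+S_b{}^cH_{ca},
\label{sl}
\end{equation}
where ``tf'' denotes the trace-free part.

Trace-free tensors split into three kinds: transverse ones $t$, mixed ones $k\otimes\zeta+\zeta\otimes k$ with $\zeta$ transverse, and multiples of $s\equiv\gamma^{\rm tf}$, where $\gamma$ is the transverse metric. By Eqs.~(\ref{gauge}) and (\ref{sym}), $\beta$ vanishes if either argument is mixed. For the other components we use \eq{sl} three times.
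\begin{enumerate}
\item Antisymmetric $S$ make $\beta$ invariant under transverse rotations. Since $D-1\geq3$, the $t$'s form a nontrivial, absolutely irreducible representation. Hence $\beta(s,t)=\beta(t,s)=0$ and $\beta(t,t')=c\,\mathrm{tr}(tt')$ for some $c$.
\item The choice $S=H_1=H_2=t$ gives $4c\,\mathrm{tr}\,t^3=0$. As $D-1\geq3$, some $t$ has $\mathrm{tr}\,t^3\neq0$, so $c=0$.
\item The choice $H_1=s$, $S=H_2=t$ now gives $\beta(s,s)\,\mathrm{tr}\,t^2=0$, because $t\circ s=2t/D$ and the coefficient of $s$ in $(t\circ t)^{\rm tf}$ is $2\,\mathrm{tr}\,t^2/(D-1)$.
\end{enumerate}
So $b(k,H)=0$ for all trace-free $H$. By \eq{gauge} this also holds for $H=k\otimes k$, which is not trace-free. Non-null $k$ are dense, and hence $b=0$, a contradiction.

Thus $\cF$ is of at most third order. Conservation gives $\sqrt{|g|}\,\nabla^b\phi=-\nabla_a\cF^{ab}$, so $\nabla\phi$ is of at most fourth order and $\phi$ of at most third order. Finally, Theorem A of \cite{navarro} states that a parity even conserved tensor of at most third order is a combination of \LL\ tensors. This proves Theorem \ref{th:null}.

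\subsection{Horizon entropy}

Theorem \ref{th:main} holds in Riemannian signature, so it also applies on a horizon. Let $D\geq5$, and let $S$ be the integral, over a closed cross-section, of any smooth parity even scalar built from the induced metric $\sigma_{AB}$ and finitely many of its derivatives. The first law involves $S$ through $\delta S=\int\mathcal S^{AB}\delta\sigma_{AB}$, and $\mathcal S^{AB}$ is the density of a conserved tensor in $D-2$ dimensions.

If $\mathcal S^{AB}$ satisfies (C), it is a combination of \LL\ tensors of $\sigma$. These are the variational derivatives of the \LL\ Lagrangians $L^{(D-2)}_j$. Integrating along a straight line in the space of metrics gives
\begin{equation}
S=\sum_{1\leq m<D/2}4\pi m\,c_m\int\sqrt\sigma\,L^{(D-2)}_{m-1}+\text{constant},
\end{equation}
with the constant independent of $\sigma$. This is the entropy of the \LL\ models \cite{jm,review}. Conversely, that entropy has the property by Section \ref{sec:easy}.

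\section{Conclusions}

The second order character of the \LL\ equations need not be postulated. Among conserved tensors of all finite orders, with or without an action, they are the only parity even ones whose solutions remain solutions when ripples of bounded curvature are averaged out. Allowing parity violation adds the Chern-Simons terms and nothing else. Both surviving families descend from characteristic classes, the Euler class in one case and the Pontryagin classes in the other. This supports the suggestion in \cite{review} that the uniqueness properties of these models have a topological origin.

Condition (C) is imposed on the densities $\cE^{ab}$ and for arbitrary sources, which need only converge as distributions. We have not determined which theories survive if it is imposed only in vacuum, or only for sources obeying an energy condition.

\section*{Appendix}
\appendix
\numberwithin{equation}{section}

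\section{Conserved tensors linear in the derivative of curvature}\label{app}

Let $D$ be odd, and let $Z_n\sim R^{\,n-2}\nabla R$ be a parity odd conserved tensor, as in \eq{split}. Determining $Z_n$ is a special case of the third order problem studied in \cite{navarro,third}. We give a direct proof.

Evaluate the symbol of $Z_n$ on a flat background and define
\begin{equation}
a\equiv(e_n\otimes e_n)\cdot A_{n-1}(k_1,e_1\otimes e_1;\ldots;k_{n-1},e_{n-1}\otimes e_{n-1}),
\qquad k_n\equiv-\sum_{i<n}k_i .
\end{equation}
This is a polynomial in $2n-1$ independent covectors, quadratic in each $e_i$ and of total degree $2n-1$ in the $k_i$. It determines $Z_n$, which in normal coordinates is homogeneous of degree $n-1$ in $(\partial^2g,\partial^3g)$.

The polynomial $a$ changes sign under reflections. It is also unchanged by $e_i\to e_i+tk_i$. For $i<n$ this is gauge invariance of the linearized curvature, and for $i=n$ it is the lowest order of the conservation law. There are three cases.

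\medskip\noindent\textit{(1) $D>2n-1$.} Generic arguments span a proper nondegenerate subspace. Some reflection fixes all of them, so $a=0$.

\medskip\noindent\textit{(2) $D<2n-1$.} We count soft zeros, in the manner of \cite{soft}. For generic arguments, any $n-1$ of the pairs $(k_i,e_i)$ span the cotangent space. Hence there is a relation $\sum_{i=1}^n(\alpha_ik_i+\beta_ie_i)=0$ with all $\beta_i\neq0$. Adding multiples of $k_i$ to $e_i$, we can make the $\alpha_i$ distinct and nonzero. The covectors
\begin{equation}
k_i(t)=(1+t\alpha_i)k_i+t\beta_ie_i
\end{equation}
sum to zero, and $a(k(t),e)$ is a polynomial in $t$ of degree at most $2n-1$. Modulo $k_i(t)$, we have $e_i=-(1+t\alpha_i)k_i/(t\beta_i)$. So the polynomial has a double zero at each of the $n$ points $t=-1/\alpha_i$. It vanishes identically, and $t=0$ gives $a=0$.

\medskip\noindent\textit{(3) $D=2n-1$.} In \eq{ward} take flat $g$, $\kappa_i=k_i$ and $\xi=fv$ with $v$ arbitrary. The terms containing $df$ integrate to zero, leaving
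\begin{equation}
\sum_ik_i(v)\,H_i\cdot A_{n-1}(k_j,H_j;\,j\neq i)=0 .
\end{equation}
Generically the only relation among the $k_i$ is $\sum k_i=0$, so the $n$ coefficients are equal. Thus $a$ is symmetric in the $n$ pairs $(k_i,e_i)$.

By the first fundamental theorem for the orthogonal group \cite{weyl},
\begin{equation}
a=\det(k_1,e_1,\ldots,k_{n-1},e_{n-1},e_n)\;Q(k;e),
\end{equation}
where $Q$ is an orthogonal invariant, linear in each $e_i$ and of degree $n$ in the $k_i$. The determinant is symmetric in the $n$ pairs and unchanged by $e_i\to e_i+tk_i$. Hence $Q$ has both properties.

To construct $I$, take $2n$ arbitrary covectors $f_i,f'_i$. Their signed maximal minors $\alpha_i,\beta_i$ give a relation $\sum(\alpha_if_i+\beta_if'_i)=0$. Put $k_i=\alpha_if_i+\beta_if'_i$. Since $\alpha_if_i=-\beta_if'_i$ modulo $k_i$, we may define
\begin{equation}
I\equiv\frac{Q(k;f')}{\prod\alpha_i}=\frac{Q(k;f)}{\prod(-\beta_i)} .
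\end{equation}
The minors are irreducible polynomials, no two of them proportional. The two denominators are therefore coprime, and $I$ is a polynomial.

Each $k_i$ is linear in each of the $2n$ covectors, so counting degrees shows that $I$ is multilinear. The substitution $f_i\to f_i+tf'_i$ leaves all $k_j$ and $\alpha_j$ unchanged, so $I$ depends only on the two-forms $f_i\wedge f'_i$. It inherits symmetry and orthogonal invariance from $Q$. For $(f_i,f'_i)=(k_i,e_i)$ with $\sum k_i=0$, all the $\alpha_i$ are equal and $\beta_i=0$, which gives $I=Q$. We conclude that
\begin{equation}
a=\det(k_1,e_1,\ldots,k_{n-1},e_{n-1},e_n)\;I(k_1\wedge e_1,\ldots,k_n\wedge e_n).
\label{final}
\end{equation}

For a perturbation $(e\otimes e)\exp k(x)$ of flat space, $\delta\Gamma_{ab}$ is proportional to $k_{[a}e_{b]}\,e$, and the linearized $\Omega_{ab}$ to $k_{[a}e_{b]}\,k\wedge e$. By \eq{cotton}, the polynomial associated with $C_I$ is a fixed nonzero multiple of \eq{final}. Since $C_I$ also has the form $R^{\,n-2}\nabla R$, rescaling $I$ gives $Z_n=C_I$. \hfill$\square$

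\end{document}
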